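\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[The Fokker-Planck equation with force and source]{A short proof of global solvability and stability for the Fokker-Planck equation with force and source in $\mathbb R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

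\begin{abstract}
Duan, Li, Ni and Zhang recently constructed global, time-periodic and stationary solutions of the kinetic Fokker-Planck equation in $\R^3$ with a small prescribed force and source, and proved their stability. We give a short proof of these results. First, the explicit fundamental solution shows that the force acts on $L^2_v(\dot B^{1/2}_{2,\infty}\cap\dot H^N)$ through a kernel that is integrable in time, so a Neumann series solves the Cauchy problem. Second, one convolution inequality gives all the stability estimates. Finally, the same series on the whole time axis gives the periodic and stationary solutions. Only the force has to be small, and the decay of $L^p$ perturbations is extended from $3/2<p\le2$ to $1\le p\le 2$. One original assertion, the non-negativity of the distribution function for a source of arbitrary sign, is false. We give a counterexample and prove non-negativity for non-negative sources.
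\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem and background}
The kinetic Fokker-Planck (KFP) equation describes particles subject to friction and thermal noise, and is a basic model for plasmas and stellar systems \cite{Cha}. With a given force $E(t,x)$ and a given source $S_0(t,x,v)$, the distribution function $F(t,x,v)$ obeys
\begin{align}\label{eqF}
\partial_tF+v\cdot\nabla_xF+E\cdot\nabla_vF=\nabla_v\cdot(\nabla_vF+vF)+S_0,\qquad (x,v)\in\R^3\times\R^3 .
\end{align}

For $E=S_0=0$, localized perturbations of equilibrium decay as they do for the heat equation. This can be shown by hypocoercivity \cite{Vil,Duan,BDMMS}, or read off from the fundamental solution, which is an explicit Gaussian \cite{Cha}.

Much is also known when there is a force but no source; see \cite{Vil,Cao} for confining forces. Bouchut \cite{Bou} used the fundamental solution to solve the Vlasov-Poisson-Fokker-Planck system. The work closest to ours in method is that of Wang and Zhu \cite{WZ}. They estimate the free semi-group and its velocity derivatives through Mehler's kernel, and then apply Duhamel's formula to obtain $L^p$--$L^q$ decay for a static short-range potential.

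A general time-dependent force together with a source was treated by Duan, Li, Ni and Zhang \cite{DLNZ}, in the Besov framework that Deguchi \cite{Deg1,Deg2} developed for compressible fluids. Their proof combines a macro-micro decomposition, a hypocoercive Fourier estimate, duality at low frequencies, energy estimates at high frequencies and a continuation argument. Time-periodic solutions are then produced by Serrin's method \cite{Ser}. Related results for Boltzmann-type equations are in \cite{DN,DNY}. Our aim is to prove the theorems of \cite{DLNZ} without any of these steps.

Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$, and put $F=M+\sqrt Mf$ and $S=S_0/\sqrt M$. Then \eqref{eqF} becomes
\begin{align}\label{eqf}
\partial_tf+v\cdot\nabla_xf-\cL f=E\cdot\Big(v\sqrt M-\nabla_vf+\frac12vf\Big)+S,\qquad \cL=\Delta_v-\frac{|v|^2}4+\frac32 .
\end{align}

\subsection{Main results}
Fix an integer $N\ge2$. We use the following spaces of functions of $x$:
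\begin{align*}
X^s=\dot B^s_{2,\infty}\cap\dot H^N\quad\text{for }-\tfrac32\le s<\tfrac32,\qquad X^{3/2}=\dot B^{3/2}_{2,1}\cap\dot H^N .
\end{align*}
As in \cite[Definition 2.2]{DLNZ}, the velocity integral is taken last. Thus $\cX^s=L^2_v(X^s)$ is the Bochner space $L^2(\R^3_v;X^s)$, and we denote its norm by $\|\cdot\|_s$. A \emph{solution} on a time interval $I$ is a function $f\in\cC(I;\cX^{1/2})$ satisfying \eqref{eqf} in the sense of distributions. We assume that
\begin{align}\label{hyp}
E\in\cC_b(I;X^{-3/2}),\qquad S\in\cC_b(I;\cX^{-3/2}),\qquad \sup_{t\in I}\|E(t)\|_{X^{-3/2}}\le\delta_0,
\end{align}
where $\cC_b$ means bounded and continuous, and we write
\begin{align*}
\|(E,S)\|=\sup_{t\in I}\|E(t)\|_{X^{-3/2}}+\sup_{t\in I}\|S(t)\|_{-3/2}.
\end{align*}
The four theorems below hold with constants $\delta_0,C_0>0$ that depend only on $N$.

\begin{thm}[Global well-posedness]\label{T1}
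Assume \eqref{hyp} on $I=[0,\infty)$. For each $f_0\in\cX^{1/2}$, equation \eqref{eqf} has exactly one solution $f\in\cC([0,\infty);\cX^{1/2})$ with $f(0)=f_0$, and
\begin{align}\label{bound}
\sup_{t\ge0}\|f(t)\|_{1/2}\le C_0\big(\|f_0\|_{1/2}+\|(E,S)\|\big).
\end{align}
If $M+\sqrt Mf_0\ge0$ and $S_0\ge0$, then $M+\sqrt Mf\ge0$.
\end{thm}

\begin{rem}\label{counter}
Theorems 1.1 and 1.4 of \cite{DLNZ} assert $F\ge0$ with no sign condition on $S_0$. This fails however small the data are. Take $E=0$, choose $\chi\in C_c^\infty(\R^3)$ equal to $1$ on the unit ball, and set
\begin{align*}
h=-2\chi(x)\chi(v-v_*)\sqrt M,\qquad S_*=v\cdot\nabla_xh-\cL h .
\end{align*}
Because of the Gaussian factor, $\|h\|_{-3/2}+\|S_*\|_{-3/2}\to0$ as $|v_*|\to\infty$. The function $f=(1-e^{-t})h$ solves \eqref{eqf} with $f_0=0$ and $S=e^{-t}h+(1-e^{-t})S_*$. But for $|x|<1$ and $|v-v_*|<1$ we have $F=(2e^{-t}-1)M$, which is negative once $t>\log2$. Likewise $h$ is a stationary solution with source $S_*$, and $M+\sqrt Mh=-M$ on the same set. The condition $S_0\ge0$ is used below only for non-negativity.
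\end{rem}

The second result compares two solutions with the same force and source.

\begin{thm}[Uniform stability]\label{T2}
Assume \eqref{hyp} on $I=[0,\infty)$, and let $f,g$ be solutions with initial data $f_0,g_0$. If $-\frac32\le s_0\le s\le\frac32$ and $f_0-g_0\in\cX^{s_0}$, then
\begin{align}\label{stab}
\|(f-g)(t)\|_s\le C_1(1+t)^{-\frac{s-s_0}2}\|f_0-g_0\|_{s_0},\qquad t\ge0,
\end{align}
where $C_1$ depends only on $N$ and $s_0$.
\end{thm}

\begin{rem}
In \cite[Theorem 1.2]{DLNZ} one has $N\ge3$, and the difference is measured with $\dot H^{N-1}$. Our spaces grow when $N$ is lowered, so after decreasing $\delta_0$ we may apply Theorem \ref{T2} with $N-1$ in place of $N$. Part (i) of that theorem is then covered by the case $-\frac12<s_0\le\frac12$, and part (ii) by the case $s=s_0$. Estimate \eqref{stab} also includes the indices $s\le-\frac12$, which were left open in \cite[Remark 1.4]{DLNZ}.
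\end{rem}

We turn to data that are periodic in time, and then to data that are constant in time.

\begin{thm}[Time-periodic solutions]\label{T3}
Assume \eqref{hyp} on $I=\R$, and let $E$ and $S$ have period $T>0$.
\begin{itemize}
\item (Existence) Equation \eqref{eqf} has exactly one $T$-periodic solution $f_T$, and $\sup_t\|f_T(t)\|_{1/2}\le C_0\|(E,S)\|$. If $S_0\ge0$, then $M+\sqrt Mf_T\ge0$.
\item (Stability) Let $f$ be as in Theorem \ref{T1}, with $f_0-f_T(0)\in L^2_v(L^p)$ for some $1\le p\le2$. For $-3(\frac1p-\frac12)<s\le\frac32$ and $t\ge0$,
\begin{align}\label{decay}
\|(f-f_T)(t)\|_{L^2_v(\dot B^s_{2,1})}\le C_2(1+t)^{-\frac s2-\frac32(\frac1p-\frac12)}\|f_0-f_T(0)\|_{L^2_v(L^p\cap\dot H^N)},
\end{align}
where $C_2$ depends only on $N$, $p$ and $s$.
\end{itemize}
\end{thm}

\begin{thm}[Stationary solutions]\label{T4}
Let $E$ and $S$ be independent of $t$ and satisfy \eqref{hyp}. Then \eqref{eqf} has exactly one stationary solution $\bar f\in\cX^{1/2}$. It satisfies $\|\bar f\|_{1/2}\le C_0\|(E,S)\|$, and $\bar f(x,v)\to0$ as $|x|\to\infty$ for almost every $v$. If $S_0\ge0$, then $M+\sqrt M\bar f\ge0$. The stability statement of Theorem \ref{T3} holds with $\bar f$ in place of $f_T$, and also with $\dot H^s$ in place of $\dot B^s_{2,1}$.
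\end{thm}

\begin{rem}
Apart from the correction in Remark \ref{counter}, these theorems contain Theorems 1.1--1.4 of \cite{DLNZ}. There it is assumed in addition that $N\ge3$, that $p>\frac32$, and that $S$ and the initial data are small.
\end{rem}

\subsection{The strategy of the proofs}
Equation \eqref{eqf} is linear in $f$. We write it as
\begin{align}\label{abstract}
\partial_tf=\cB f+\cA(Ef)+H,
\end{align}
where
\begin{align*}
\cB=\cL-v\cdot\nabla_x,\qquad \cA G=\frac12v\cdot G-\nabla_v\cdot G,\qquad H=S+E\cdot v\sqrt M .
\end{align*}
The combination $\cA$ is already used in \cite{CDM,DLNZ}, where it is absorbed by the dissipation in an $L^2$-in-time estimate. We let it fall on the fundamental solution instead, as is done with $\nabla_v$ in \cite{Bou,WZ}. The outcome is that $e^{t\cB}$ and $e^{t\cB}\cA$ satisfy the same bounds as $e^{t\Delta_x}$ and $e^{t\Delta_x}\nabla_x$, at all times and all frequencies. Multiplication by $E$ maps the largest space of our scale, $\cX^{3/2}$, into the smallest, $\cX^{-3/2}$. Hence
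\begin{align}\label{key}
\|e^{t\cB}\cA(Eg)\|_s\le C_N\,t^{-\frac12}(1+t)^{-\frac s2-\frac34}\|E\|_{X^{-3/2}}\|g\|_{3/2},\qquad |s|\le\tfrac32 .
\end{align}
This is the only bound on the force term that we need. For $s=\frac12$ it is integrable over $(0,\infty)$, so a Neumann series gives existence, uniqueness and \eqref{bound} together. For $s=\frac32$ it closes the stability estimate, and the remaining values of $s$ follow by substitution.

The source term is borderline. We integrate it in time on each dyadic block separately, a standard device for the heat equation \cite{BCD}; see also \cite{Fuj} for periodic flows in critical Besov spaces. For periodic solutions we start the Duhamel integral at $t=-\infty$, following Kozono and Nakao \cite{KN} and Ukai \cite{Uk}.

Besides textbook analysis, we use only the classical formula \eqref{kernel} for the fundamental solution. No result of \cite{DLNZ} is used.

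\subsection{Outline of this paper}
Section \ref{sec2} proves \eqref{key}. Sections \ref{sec3}--\ref{sec6} prove Theorems \ref{T1}--\ref{T4}, in that order.

\section{Preliminaries}\label{sec2}

\subsection{Notations}
We write $A\lesssim B$ if $A\le CB$ with $C$ depending at most on $N$ and on the indices of the spaces involved. The letter $c$ stands for a positive absolute constant. The operators $\nabla$, $\Delta$, the Fourier transform $g\mapsto\widehat g$ and the translations $\sT_hg(x)=g(x-h)$ act in $x$. For $g=g(x,v)$ we abbreviate $g(\cdot,v)$ to $g(v)$. The indices $r,s,s_0$ always lie in $[-\frac32,\frac32]$.

\subsection{Dyadic blocks and homogeneous Besov spaces}
Let $\dot\Delta_j$ be the Fourier projection onto $\{2^j\le|\xi|<2^{j+1}\}$, and put
\begin{align*}
\|g\|_{\dot B^s_{2,q}}=\big\|\big(2^{js}\|\dot\Delta_jg\|_{L^2}\big)_{j\in\mathbb Z}\big\|_{\ell^q},\qquad \|g\|_{\dot H^N}=\big\||\xi|^N\widehat g\big\|_{L^2}.
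\end{align*}
By Plancherel's theorem, smooth cut-offs give equivalent norms. The usual ambiguity of an added polynomial is removed by requiring $\widehat g\in L^1_{\rm loc}$.

Since $N>\frac32$, the norm of $X^s$ is equivalent to its Besov part on the frequencies $|\xi|<1$, and to the $\dot H^N$ norm on the frequencies $|\xi|\ge1$. In particular $X^r\hookrightarrow X^s$ for $r\le s$. Translations are isometries of $X^s$. They are strongly continuous in $h$, by the bound $|e^{-{\rm i}h\cdot\xi}-1|\le|h|$ for $|\xi|<1$ and by dominated convergence for $|\xi|\ge1$. Finally, the Cauchy-Schwarz inequality gives
\begin{align}\label{wiener}
\|\widehat{\dot\Delta_jg}\|_{L^1}\lesssim2^{3j/2}\|\dot\Delta_jg\|_{L^2},\qquad \|\widehat g\|_{L^1}\lesssim\|g\|_{X^{3/2}} .
\end{align}
So the elements of $X^s$ are bounded, continuous and vanish at infinity.

The next two lemmas are standard (cf.\ \cite[Chapter 2]{BCD}). We include their proofs.

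\begin{lem}\label{Lheat}
For $r\le s$ and $\sigma>0$, with a constant depending only on $N$ and $r$,
\begin{align*}
\|e^{\sigma\Delta}g\|_{X^s}+\sqrt\sigma\,\|\nabla e^{\sigma\Delta}g\|_{X^s}\lesssim(1+\sigma)^{-\frac{s-r}2}\|g\|_{X^r}.
\end{align*}
\end{lem}

\begin{proof}
Both multipliers are $O(e^{-\sigma|\xi|^2/2})$, which settles the frequencies $|\xi|\ge1$. For $j<0$ and $y_j=2^j\sqrt{1+\sigma}$,
\begin{align*}
2^{j(s-r)}e^{-\sigma4^j/2}\le2(1+\sigma)^{-\frac{s-r}2}\,y_j^{s-r}e^{-y_j^2/2}.
\end{align*}
The sequence $y_j^{s-r}e^{-y_j^2/2}$ is bounded by an absolute constant. This suffices unless $r<s=\frac32$, and in that case its sum is bounded uniformly in $\sigma$.
\end{proof}

\begin{lem}\label{Lprod}
We have $\|Eg\|_{X^{-3/2}}\lesssim\|E\|_{X^{-3/2}}\|g\|_{X^{3/2}}$.
\end{lem}

\begin{proof}
We may assume $\|E\|_{X^{-3/2}}=1$. By $|\xi|^N\lesssim|\xi-\eta|^N+|\eta|^N$, Young's inequality and \eqref{wiener},
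\begin{align*}
\|Eg\|_{\dot H^N}\lesssim\|E\|_{\dot H^N}\|\widehat g\|_{L^1}+\|\widehat E\|_{L^1}\|g\|_{\dot H^N}\lesssim\|g\|_{X^{3/2}} .
\end{align*}
Next, $\dot\Delta_j(E\dot\Delta_kg)$ involves $\widehat E$ only on the ball of radius $2^{\max\{j,k\}+2}$, where its $L^2$ norm is $O(2^{3\max\{j,k\}/2})$. If $k\le j$, use $L^2*L^1\subset L^2$ and \eqref{wiener}. If $k>j$, use $L^2*L^2\subset L^\infty$ and the fact that the $j$-th annulus has volume $O(2^{3j})$. In both cases
\begin{align*}
\|\dot\Delta_j(E\dot\Delta_kg)\|_{L^2}\lesssim2^{3j/2}\,2^{3k/2}\|\dot\Delta_kg\|_{L^2}.
\end{align*}
Summing over $k$ gives $\|Eg\|_{\dot B^{-3/2}_{2,\infty}}\lesssim\|g\|_{\dot B^{3/2}_{2,1}}$.
\end{proof}

\subsection{The fundamental solution and Duhamel's formula}
For $t>0$ and $v,w\in\R^3$, set $\theta=\tanh\frac t2$, $\sigma=t-2\theta$ and $v_\pm=v\pm w$. The free semi-group is given by $\widehat{e^{t\cB}g}(\xi,v)=\int k_t(\xi,v,w)\widehat g(\xi,w)\dd w$, where
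\begin{align}\label{kernel}
k_t=m_t(v,w)\,e^{-{\rm i}\theta\xi\cdot v_+-\sigma|\xi|^2},\qquad
m_t=\frac{(1+\theta)^3}{(8\pi\theta)^{3/2}}\exp\Big(-\frac{\theta|v_+|^2}8-\frac{|v_-|^2}{8\theta}\Big).
\end{align}
This is \cite[Lemma 2.1]{WZ}, written in terms of $\theta$. The equation $\partial_tk_t=(\cL-{\rm i}v\cdot\xi)k_t$ can also be checked directly, using $\theta'=(1-\theta^2)/2$ and $\sigma'=\theta^2$. An equivalent form of \eqref{kernel} is the exact splitting (cf.\ \cite{Ber})
\begin{align}\label{split}
e^{t\cB}=e^{3t/2}\,Q_t\,e^{\sigma\Delta+(\sinh t)\Delta_v}\,Q_t,\qquad Q_tg(x,v)=e^{-\theta|v|^2/4}g(x-\theta v,v).
\end{align}

We draw two consequences from \eqref{split}. First, $e^{t\cB}$ is strongly continuous on $\cX^s$ for $t\ge0$. Indeed, $Q_t$ is strongly continuous by dominated convergence. The middle factor is a Gaussian average of translations in $(x,v)$, and these are strongly continuous on the Bochner space $\cX^s$.

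Second, each factor preserves the Schwartz space $\cS(\R^6)$ and is smooth in $t\ge0$ there. The transposes of $\cB$ and $e^{t\cB}$ are obtained by the reflection $x\mapsto-x$. So $e^{t\cB}$ is a semi-group on $\cS'(\R^6)$ with generator $\cB$, and Duhamel's principle holds in $\cS'(\R^6)$. Thus $f\in\cC([t_1,\infty);\cX^{1/2})$ solves \eqref{abstract} if and only if
\begin{align}\label{duhamel}
f(t)=e^{(t-t_1)\cB}f(t_1)+\int_0^{t-t_1}e^{\tau\cB}\big[\cA(Ef)+H\big](t-\tau)\dd\tau,\qquad t\ge t_1 .
\end{align}

\subsection{Decay estimates of the semi-group}

\begin{lem}\label{Lsemi}
For $r\le s$ and $t>0$, with a constant depending only on $N$ and $r$,
\begin{align*}
\|e^{t\cB}g\|_s+\sqrt t\,\|e^{t\cB}\cA G\|_s\lesssim(1+t)^{-\frac{s-r}2}\big(\|g\|_r+\|G\|_r\big).
\end{align*}
\end{lem}

\begin{proof}
The kernel of $e^{t\cB}\cA$ is $(\nabla_w+\frac w2)k_t$. Since $\frac w2=\frac14(v_+-v_-)$, formula \eqref{kernel} gives
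\begin{align*}
(e^{t\cB}g)(v)&=\int m_t(v,w)\,\sT_{\theta v_+}e^{\sigma\Delta}g(w)\dd w,\\
(e^{t\cB}\cA G)(v)&=\int m_t(v,w)\,\sT_{\theta v_+}\Big[\frac{1-\theta}{4\sqrt\theta}\Big(\sqrt\theta\,v_++\frac{v_-}{\sqrt\theta}\Big)-\theta\nabla\Big]\cdot e^{\sigma\Delta}G(w)\dd w .
\end{align*}
The Gaussian absorbs the linear factors:
\begin{align*}
\Big(1+\sqrt\theta\,|v_+|+\frac{|v_-|}{\sqrt\theta}\Big)m_t(v,w)\lesssim\Gamma_t(v-w):=\theta^{-3/2}e^{-|v-w|^2/(16\theta)} .
\end{align*}
The coefficients satisfy
\begin{align}\label{scalars}
\frac{(1-\theta)^2}\theta=\frac4{e^{2t}-1}\le\frac2t,\qquad \theta^2\le\frac{3\sigma}t,\qquad 1+t\le3(1+\sigma).
\end{align}
The second inequality holds because $\sigma=\int_0^t\theta(\tau)^2\dd\tau$ and $\theta(\tau)\ge\frac\tau t\theta(t)$ by concavity. The third holds because $t\le\sigma+2$. Translations are isometries of $X^s$, so Lemma \ref{Lheat} yields
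\begin{align*}
\|(e^{t\cB}g)(v)\|_{X^s}+\sqrt t\,\|(e^{t\cB}\cA G)(v)\|_{X^s}
\lesssim(1+t)^{-\frac{s-r}2}\int\Gamma_t(v-w)\big(\|g(w)\|_{X^r}+\|G(w)\|_{X^r}\big)\dd w .
\end{align*}
Since $\|\Gamma_t\|_{L^1}$ does not depend on $t$, Young's inequality in $v$ finishes the proof.
\end{proof}

Lemma \ref{Lsemi} with $r=-\frac32$ and Lemma \ref{Lprod} give \eqref{key}. Note also that $e^{t\cB}\cA G$ is continuous in $t>0$ with values in $\cX^s$, because it equals $e^{(t-t')\cB}(e^{t'\cB}\cA G)$ for $0<t'<t$.

\section{Global existence of solutions to the KFP equation}\label{sec3}

\subsection{Estimates of the source and force terms}
We treat two cases at once: $I=[0,\infty)$ with $t_0=0$, and $I=\R$ with $t_0=-\infty$. For $t\in I$ define
\begin{align*}
\cI H(t)=\int_0^{t-t_0}e^{\tau\cB}H(t-\tau)\dd\tau,\qquad
\cK f(t)=\int_0^{t-t_0}e^{\tau\cB}\cA(Ef)(t-\tau)\dd\tau .
\end{align*}

\begin{lem}\label{Lsource}
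The operator $\cI$ is bounded from $\cC_b(I;\cX^{-3/2})$ to $\cC_b(I;\cX^{1/2})$.
\end{lem}

\begin{proof}
Suppose $\sup_t\|H(t)\|_{-3/2}\le1$, and fix $t$. By Lemma \ref{Lsemi}, the part of the integral with $\tau\le1$ is bounded in $\cX^{1/2}$. Let $R$ be the part with $\tau\ge1$. Its integrand is $O(\tau^{-3/2})$ in $\cX^{3/2}$, so $R$ is well defined and bounded in $L^2_v(\dot H^N)$. For $\tau\ge1$, \eqref{kernel} and \eqref{scalars} give
\begin{align*}
|k_\tau|+|\nabla_vk_\tau|\lesssim e^{-c(|v|^2+|w|^2+\tau|\xi|^2)} .
\end{align*}
Also $\int e^{-c|w|^2}\|\dot\Delta_jH(t-\tau,w)\|_{L^2}\dd w\lesssim2^{3j/2}$ by the Cauchy-Schwarz inequality. Therefore, for every $j$ and $v$,
\begin{align*}
2^{j/2}\big(\|\dot\Delta_jR(v)\|_{L^2}+\|\nabla_v\dot\Delta_jR(v)\|_{L^2}\big)\lesssim e^{-c|v|^2}\int_1^\infty4^je^{-c4^j\tau}\dd\tau\lesssim e^{-c|v|^2}.
\end{align*}
So $v\mapsto R(v)\in\dot B^{1/2}_{2,\infty}$ is Lipschitz, hence strongly measurable, and $\|R\|_{1/2}\lesssim1$.

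If $t_0=0$, continuity in $t$ follows by dominated convergence. The case $t_0=-\infty$ reduces to this one, because for $t\ge t_1$ we have $\cI H(t)=e^{(t-t_1)\cB}\cI H(t_1)+\int_0^{t-t_1}e^{\tau\cB}H(t-\tau)\dd\tau$.
\end{proof}

\begin{lem}\label{Lforce}
If \eqref{hyp} holds with $\delta_0$ small enough, then $\cK$ has norm at most $\frac12$ on $\cC_b(I;\cX^{1/2})$. When $t_0=0$, the same is true on $\cC([0,t_1];\cX^{1/2})$ for every $t_1>0$.
\end{lem}

\begin{proof}
By \eqref{key} and $\cX^{1/2}\hookrightarrow\cX^{3/2}$,
\begin{align*}
\|\cK f(t)\|_{1/2}\lesssim\delta_0\int_0^\infty\frac{{\rm d}\tau}{\sqrt\tau\,(1+\tau)}\ \sup_{t'\le t}\|f(t')\|_{1/2}=\pi\delta_0\sup_{t'\le t}\|f(t')\|_{1/2}.
\end{align*}
Continuity in $t$ follows by dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
The function $H=S+E\cdot v\sqrt M$ lies in $\cC_b(I;\cX^{-3/2})$, with norm $\lesssim\|(E,S)\|$. By \eqref{duhamel}, the Cauchy problem is equivalent to $f=e^{t\cB}f_0+\cI H+\cK f$. By Lemmas \ref{Lsemi}, \ref{Lsource} and \ref{Lforce}, the series
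\begin{align*}
f=\sum_{n\ge0}\cK^n\big(e^{t\cB}f_0+\cI H\big)
\end{align*}
converges in $\cC_b([0,\infty);\cX^{1/2})$ to a solution satisfying \eqref{bound}. The difference $u$ of two solutions with the same initial datum satisfies $u=\cK u$ on each $[0,t_1]$, so $u=0$.

Non-negativity follows from the usual weak maximum principle. Let $F(0)\ge0$ and $S_0\ge0$, and put $\rho=1+|x|^2+|v|^2$ and $W=F/\rho$. By \eqref{eqF},
\begin{gather}\label{eqW}
\partial_tW-\Delta_vW=-b\cdot\nabla_{x,v}W+\kappa W+\frac{S_0}\rho,\\
b=\Big(v,\ E-v-\frac{4v}\rho\Big),\qquad \kappa=3+\frac{6-2v\cdot(x+E-v)}\rho .\notag
\end{gather}
Here $\kappa$ and $\operatorname{div}_{x,v}b$ are bounded, and $|b|\lesssim1+|v|$. Since $X^{1/2}\hookrightarrow L^\infty\cap\dot H^1$, the functions $(1+|v|)W$, $(1+|v|)\nabla_xW$ and $S_0/\rho$ are continuous in $t$ with values in $L^2_{x,v}$. So the right side of \eqref{eqW} is continuous with values in $L^2_xH^{-1}_v$. The energy estimate for the heat equation in $v$ now gives $W\in L^2(0,t_1;L^2_xH^1_v)$ and $\partial_tW\in L^2(0,t_1;L^2_xH^{-1}_v)$ for every $t_1$. We may therefore test \eqref{eqW} with $Z=\min\{W,0\}$:
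\begin{align*}
\frac12\frac{\rm d}{{\rm d}t}\|Z\|^2_{L^2_{x,v}}+\|\nabla_vZ\|^2_{L^2_{x,v}}
=\iint\Big[\Big(\kappa+\frac12\operatorname{div}_{x,v}b\Big)Z^2+\frac{S_0Z}\rho\Big]\dd x\dd v\le C\|Z\|^2_{L^2_{x,v}} .
\end{align*}
As $Z(0)=0$, Gr\"onwall's inequality gives $Z=0$, that is, $F\ge0$. \qed

\section{Uniform stability of the KFP equation}\label{sec4}

\begin{proof}[Proof of Theorem \ref{T2}]
The difference $u=f-g$ satisfies $u=e^{t\cB}u_0+\cK u$, where $u_0=f_0-g_0$. Put
\begin{align*}
\alpha=\frac34+\frac s2,\qquad\beta=\frac34-\frac{s_0}2,\qquad\gamma=\frac{s-s_0}2,\qquad
\cD(t)=\sup_{0\le\tau\le t}(1+\tau)^\beta\|u(\tau)\|_{3/2}.
\end{align*}
The quantity $\cD(t)$ is finite because $u\in\cC([0,\infty);\cX^{1/2})$. By Lemma \ref{Lsemi} and \eqref{key},
\begin{align}\label{volterra}
\|u(t)\|_s\le C(1+t)^{-\gamma}\|u_0\|_{s_0}+C_N\delta_0\cD(t)\int_0^t(t-\tau)^{-\frac12}(1+t-\tau)^{-\alpha}(1+\tau)^{-\beta}\dd\tau,
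\end{align}
where $C$ depends only on $N$ and $s_0$, and $C_N$ only on $N$.

We have $\alpha\ge\gamma$, $\beta\ge\gamma$, $\alpha+\beta=\gamma+\frac32$ and $0\le\gamma\le\frac32$. One of the numbers $\tau$ and $t-\tau$ is at least $t/2$, and both are at least $\mu=\min\{\tau,t-\tau\}$. Hence the integrand in \eqref{volterra} is at most $(1+t/2)^{-\gamma}\mu^{-1/2}(1+\mu)^{-3/2}$, and the integral is at most
\begin{align*}
2\Big(1+\frac t2\Big)^{-\gamma}\int_0^\infty\mu^{-\frac12}(1+\mu)^{-\frac32}\dd\mu=4\Big(1+\frac t2\Big)^{-\gamma}\le12(1+t)^{-\gamma}.
\end{align*}
Taking $\delta_0\le1/(24C_N)$, we obtain
\begin{align}\label{closing}
(1+t)^\gamma\|u(t)\|_s\le C\|u_0\|_{s_0}+\tfrac12\cD(t),\qquad s_0\le s\le\tfrac32 .
\end{align}
For $s=\frac32$ we have $\gamma=\beta$. As $\cD$ is non-decreasing, \eqref{closing} then gives $\cD(t)\le2C\|u_0\|_{s_0}$. Substituting this into \eqref{closing} proves \eqref{stab} for every $s$.
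\end{proof}

\section{Existence and stability of time-periodic solutions}\label{sec5}

We first solve the equation on the whole time axis, without assuming periodicity.

\begin{lem}\label{Lentire}
Assume \eqref{hyp} on $I=\R$. Then \eqref{eqf} has exactly one solution $f_*\in\cC_b(\R;\cX^{1/2})$, and $\sup_t\|f_*(t)\|_{1/2}\le C_0\|(E,S)\|$. If $S_0\ge0$, then $M+\sqrt Mf_*\ge0$.
\end{lem}

\begin{proof}
Take $t_0=-\infty$. A bounded solution $f$ satisfies \eqref{duhamel} for every $t_1$, and Lemma \ref{Lsemi} gives
\begin{align*}
\|e^{(t-t_1)\cB}f(t_1)\|_{3/2}\lesssim(1+t-t_1)^{-\frac12}\|f(t_1)\|_{1/2}\to0\qquad\text{as }t_1\to-\infty .
\end{align*}
Hence $f=\cI H+\cK f$. Conversely, this identity implies \eqref{duhamel}, as one sees by splitting the integrals at $\tau=t-t_1$. By Lemmas \ref{Lsource} and \ref{Lforce}, its only bounded solution is $f_*=\sum_{n\ge0}\cK^n\cI H$, which obeys the stated bound.

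Now let $S_0\ge0$, and let $g_{t_1}$ be the solution on $[t_1,\infty)$ that vanishes at time $t_1$. Theorems \ref{T1} and \ref{T2} give $M+\sqrt Mg_{t_1}\ge0$ and $\|(f_*-g_{t_1})(t)\|_{3/2}\lesssim(1+t-t_1)^{-1/2}\|f_*(t_1)\|_{1/2}$. Letting $t_1\to-\infty$, we get $M+\sqrt Mf_*\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The shift $f_*(\cdot+T)$ is again a bounded solution, so it equals $f_*$. Thus $f_T=f_*$ is $T$-periodic. Every periodic solution is bounded, so Lemma \ref{Lentire} gives the rest of the existence statement.

For stability, let $u=f-f_T$ and $s_0=-3(\frac1p-\frac12)\in[-\frac32,0]$. The H\"older and Hausdorff-Young inequalities give $\|\dot\Delta_jg\|_{L^2}\lesssim2^{-js_0}\|g\|_{L^p}$, so $\|u(0)\|_{s_0}\lesssim\|u(0)\|_{L^2_v(L^p\cap\dot H^N)}$. For $s_0<s\le\frac32$, split the sum defining the $\dot B^s_{2,1}$ norm at the frequency $\lambda=(1+t)^{-1/2}$ and apply Theorem \ref{T2} to each part:
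\begin{align*}
\|u(t)\|_{L^2_v(\dot B^s_{2,1})}\lesssim\lambda^{s-s_0}\|u(t)\|_{s_0}+\lambda^{s-\frac32}\|u(t)\|_{3/2}\lesssim(1+t)^{-\frac{s-s_0}2}\|u(0)\|_{s_0}.
\end{align*}
This proves \eqref{decay}.
\end{proof}

\section{Existence and stability of stationary solutions}\label{sec6}

\begin{proof}[Proof of Theorem \ref{T4}]
Here $E$ and $S$ have every period $T>0$, and hence so does the solution $f_*$ of Lemma \ref{Lentire}. Thus $\bar f=f_*$ is independent of $t$. Any stationary solution in $\cX^{1/2}$ is a bounded solution on $\R$, so it equals $\bar f$. The bound and the sign come from Lemma \ref{Lentire}, and the limit as $|x|\to\infty$ from \eqref{wiener}. The decay estimates follow from Theorem \ref{T3} and the embedding $\dot B^s_{2,1}\hookrightarrow\dot H^s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, {\it Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. 343, Springer, Heidelberg, 2011.

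\bibitem{Ber} J. Bernier, Exact splitting methods for semigroups generated by inhomogeneous quadratic differential operators, arXiv:1912.13219.

\bibitem{Bou} F. Bouchut, Existence and uniqueness of a global smooth solution for the Vlasov-Poisson-Fokker-Planck system in three dimensions, {\it J. Funct. Anal.} {\bf 111} (1993) 239--258.

\bibitem{BDMMS} E. Bouin, J. Dolbeault, S. Mischler, C. Mouhot, C. Schmeiser, Hypocoercivity without confinement, {\it Pure Appl. Anal.} {\bf 2} (2020) 203--232.

\bibitem{Cao} C. Cao, The kinetic Fokker-Planck equation with general force, {\it J. Evol. Equ.} {\bf 21} (2021) 2293--2337.

\bibitem{CDM} J. A. Carrillo, R.-J. Duan, A. Moussa, Global classical solutions close to equilibrium to the Vlasov-Fokker-Planck-Euler system, {\it Kinet. Relat. Models} {\bf 4} (2011) 227--258.

\bibitem{Cha} S. Chandrasekhar, Stochastic problems in physics and astronomy, {\it Rev. Modern Phys.} {\bf 15} (1943) 1--89.

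\bibitem{Deg1} N. Deguchi, On the stability of stationary compressible Navier-Stokes flows in 3D, {\it Math. Ann.} {\bf 390} (2024) 4361--4404.

\bibitem{Deg2} N. Deguchi, Stability analysis of time-periodic solutions to the Navier-Stokes-Fourier system in 3D whole space, arXiv:2601.00034.

\bibitem{Duan} R.-J. Duan, Hypocoercivity of linear degenerately dissipative kinetic equations, {\it Nonlinearity} {\bf 24} (2011) 2165--2189.

\bibitem{DLNZ} R.-J. Duan, F. Li, J. Ni, Z. Zhang, Solutions to the Fokker-Planck equation with time-dependent force and source in $\mathbb R^3$, arXiv:2610.23191.

\bibitem{DN} R.-J. Duan, J. Ni, Three-dimensional time-periodic problem on the Boltzmann equation with external force, arXiv:2604.21339.

\bibitem{DNY} R.-J. Duan, J. Ni, T. Yang, Time-periodic solutions of the Vlasov-Poisson-Boltzmann system with a general external force in $\mathbb R^3$, arXiv:2608.05637.

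\bibitem{Fuj} M. Fujii, Time-periodic solutions to the Navier-Stokes equations on the whole space including the two-dimensional case, {\it Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} {\bf 43} (2026) 1043--1077.

\bibitem{KN} H. Kozono, M. Nakao, Periodic solutions of the Navier-Stokes equations in unbounded domains, {\it T\^ohoku Math. J.} {\bf 48} (1996) 33--50.

\bibitem{Ser} J. Serrin, A note on the existence of periodic solutions of the Navier-Stokes equations, {\it Arch. Rational Mech. Anal.} {\bf 3} (1959) 120--122.

\bibitem{Uk} S. Ukai, Time-periodic solutions of the Boltzmann equation, {\it Discrete Contin. Dyn. Syst.} {\bf 14} (2006) 579--596.

\bibitem{Vil} C. Villani, Hypocoercivity, {\it Mem. Amer. Math. Soc.} {\bf 202} (2009), no. 950.

\bibitem{WZ} X. P. Wang, L. Zhu, Global-in-time $L^p$--$L^q$ estimates for solutions of the Kramers-Fokker-Planck equation, {\it Commun. Math. Res.} {\bf 38} (2022) 560--578; arXiv:2107.03246.

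\end{thebibliography}

\end{document}
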